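# THE LEAST FRACTIONAL EXPONENT OF A SOLVABLE VARIETY OF LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent of a variety of Lie algebras is the limit of $c_n^{1/n}$, where $c_n$ is the dimension of its space of multilinear operations of arity $n$. We prove that, for a solvable variety in characteristic zero, either the exponent exists and is $0,1,2$ or $3$, or the lower limit is at least $\rho=3.6107\ldots$ The bound $\rho$ is attained.

## Introduction

The codimensions $c_n$ of an associative algebra with a polynomial identity grow at most exponentially [Re], and in characteristic zero their exponent is an integer [G-Z]. Lie algebras behave differently. Their exponent is still an integer when they are finite-dimensional [Z] or have a nilpotent derived algebra [M-P], and Mishchenko [M] showed that it never lies strictly between 1 and 2. But Zaicev and Mishchenko [Z-M] found a solvable variety with a fractional exponent, later computed to be about $3.61$ [V-Z-M]. It is the first of a sequence of solvable examples whose exponents increase to 4 [M-M-V]. To our knowledge, it has remained open whether a smaller fractional value occurs, even between 2 and 3.

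We answer this question for solvable varieties of any derived length: the least fractional exponent is
$$\rho=\min_{t>0}\,(t^{-1}+1+t+t^2)=3.6107\ldots$$
Non-solvable varieties are not covered by our proof.

The first section attaches a commutative algebra $P$ to a variety. The second shows that, when the growth is less than $\rho$, the points of $P$ come from Lie superalgebras of dimension at most 3. The third computes the growth of a first class of modules over $P$. The fourth reduces the general case to this one, by embedding relation modules in free modules over enveloping algebras.

Several tools are borrowed. Detecting nilpotency on superspaces goes back to Kemer [Ke]; see also Snowden [Sn]. Derivations acting by power sums are in the spirit of Krasil'nikov [Kr], and ideals absorbing traces are a device of Razmyslov [Ra].

## 1. Growth of polynomial representations

The ground field $K$ has characteristic zero. Let $V$ be a vector space of countable dimension, $F$ the free Lie algebra on $V$, $F'$ and $F''$ its first derived algebras, and $T=U(F)$. We let $T$ act on the right of $F$, so that $ac_1\cdots c_l$ is a left-normed bracket. The *values* of a multilinear expression are obtained by substituting elements of $F$ for its variables.

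**1.1. Representations and points.** A *representation* $N$ is a polynomial representation of $GL(V)$ whose homogeneous components have finite length. We denote by $c_n(N)$ the dimension of its multilinear part of degree $n$. Algebras, modules and finite generation are understood equivariantly.

One can evaluate $N$ on a finite-dimensional superspace $E$. This is exact and compatible with tensor products, and $S_\lambda(E)\neq0$ if and only if $\lambda$ lies in the hook with $\dim E_0$ rows and $\dim E_1$ columns [B-R]. Call $N$ *bounded* if its constituents lie in one hook. Tensor products of bounded representations are bounded. A *point* of a commutative algebra $A$ is an even homomorphism $A(E)\to K'$, where $K'$ is an algebraically closed extension of $K$.

Suppose that $A$ is bounded and finitely generated. Inclusions between submodules of a finitely generated module can then be tested over one noetherian ring $A(E)$. Hence such modules are noetherian, the Artin–Rees lemma holds, and an ideal vanishing at all points is nilpotent.

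**1.2. Exponents.** Set
$$e_+(N)=\limsup_n c_n^{1/n},\qquad e_-(N)=\sup_r\ \liminf_n\,(c_n+\cdots+c_{n+r})^{1/n}.$$
Write $N'\preceq N$ if $c_n(N')\le n^r\sum_{|i|\le r}c_{n+i}(N)$ for some $r$ and all large $n$. This implies $e_\pm(N')\le e_\pm(N)$.

For instance $V\otimes N\preceq N$. If $Q$ is a finitely generated faithful $A$-module, then $Q\preceq A\preceq Q$. For the second relation, multiply an element of $A$ by multilinear generators of $Q$ written in new variables.

Call $N$ *tame* if either $e_-(N)\ge\rho$, or $e_-(N)=e_+(N)$ is an integer. The following is immediate:

$(*)$ if $N_1,N_2$ are tame and $N_1,N_2\preceq N\preceq N_1\oplus N_2$, then $N$ is tame.

In particular, extensions of tame representations are tame.

**1.3. The algebra $P$.** Until 4.4, we fix a solvable variety with ideal of identities $\mathfrak t\subset F$. We put $L=F/\mathfrak t$ and assume
$$\liminf c_n(L)^{1/n}<\rho .$$
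Let $J\subset T$ be the annihilator of $L$, and let $P=\operatorname{gr}(T/J)$ for the Poincaré–Birkhoff–Witt filtration. It is a quotient of $S(L)$, on which endomorphisms and derivations of $F$ act. We write $\langle a\rangle$ for the image in $P$ of $a\in F$.

A multilinear element of $F$ in $y,x_1,\dots,x_n$ is uniquely $yu$ with $u\in T$. Hence $c_n(P)=c_{n+1}(L)$ and $c_{n+1}(L)\le n\,c_n(L)$. It follows that
$$e_-(P)=e_-(L)=\liminf c_n(L)^{1/n}.$$
It also follows that, for every $s$, there is a $d$ with $c_{sd}(P)<d!$.

**1.4. Lemma.** *Finitely generated subalgebras of $P$ are bounded.*

*Proof.* It suffices to treat one multilinear generator $w(x_1,\dots,x_s)$. The subalgebra is then a quotient of $S(V_1\otimes\cdots\otimes V_s)$, where the $V_j$ are copies of $V$.

Fix $j$. Multiply $d$ copies of $w$ in disjoint variables, and permute their $j$-th variables by $\sigma\in S_d$. The linear relations between these $d!$ products form a two-sided ideal of $KS_d$. By 1.3, for some $d$ it contains the block of some partition $\lambda$. In higher degrees it then contains the blocks of all $\mu\supset\lambda$.

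By Cauchy's formula and specialization of the variables, the $GL(V_j)$-isotypic components of these types $\mu$ map to zero. The remaining types lie in a hook. As this holds for every $j$, the image is bounded. ∎

## 2. Linear forms on solvable Lie superalgebras

In this section the field is algebraically closed, linear forms are even unless otherwise stated, and symmetric groups act with the sign rule.

**2.1. Leading words.** Let $D$ be a superspace with a finite, ordered, homogeneous basis of *letters*. A *system* $\mathcal T$ is a family of $S_n$-stable subspaces $\mathcal T_n\subset D^{\otimes n}$ of even tensors, closed under tensor product. We define $e_-(\mathcal T)$ from the numbers $\dim\mathcal T_n$.

The *content* of a word is the formal sum of its letters. Order words of equal length first by content, comparing multiplicities from the greatest letter down, and then lexicographically. A shuffle of leading words of tensors of $\mathcal T$ is again such a leading word. Let $\Omega$ be the closed convex cone spanned by the contents of leading words.

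For a graded subspace $W\subset D$, let $\operatorname{in}(W)$ be the sum of the $\dim W$ distinct leading letters of its homogeneous elements.

**2.2. Lemma.** *Let $\mu\in\Omega$ be non-zero, and let $H(\mu)$ be the entropy of the probability vector proportional to $\mu$. Then $e_-(\mathcal T)\ge\exp H(\mu)$.*

*Proof.* By continuity, we may take for $\mu$ the content of a leading word of length $l$. Take $s$ batches of $k$ copies of this word. Build a word of $s+l-1$ consecutive segments, putting the $j$-th letters of the $b$-th batch in segment $b+j-1$. Whatever the arrangement inside the segments, the result is a shuffle of the $sk$ copies.

There are $s-l+1$ segments of content $k\mu$, so
$$\dim\mathcal T_{skl}\ge\binom{kl}{k\mu}^{s-l+1}.$$
Let $s$, and then $k$, tend to infinity. ∎

**2.3. Lemma.** *If $\mathcal T$ contains a non-degenerate element $\omega$ of the super exterior square $\Lambda^2W$, then $\operatorname{in}(W)\in\Omega$.*

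*Proof.* One has $\mathfrak{gl}(W)\omega=\Lambda^2W$. By induction on $j$, the $\mathfrak{gl}(W)$-module generated by $\omega^m$ contains $\omega^{m-j}S^j(\Lambda^2W)$. It is therefore $S^m(\Lambda^2W)$, the sum of the $S_\lambda(W)$ with $|\lambda|=2m$ and columns of even length.

Let $\dim W=(2a|b)$ and $\lambda=((k+b)^{2a},b^k)$, with $k$ even. The $\lambda$-isotypic projection of $\omega^{\otimes m}$ is then a non-zero tensor of $\mathcal T$. The character of $S_\lambda(W)$ is $(\prod x_i\prod y_j)^k\prod(x_i+y_j)$ [B-R]. Using a basis of $W$ with distinct leading letters, we find that the leading content of this tensor is $k\operatorname{in}(W)+O(1)$. ∎

**2.4. The rank of a form.** Let $\varphi$ be a linear form on a Lie superalgebra $\mathfrak g$. Let $\omega(a,b)=\varphi([a,b])$, let $\mathfrak z$ be the radical of $\omega$, and let $\mathfrak n=\mathfrak z\cap\ker\varphi$. The *rank* of $\varphi$ is the total dimension of $\mathfrak g/\mathfrak n$. We call $\varphi$ *small* if its rank is at most 3 and $\mathfrak n$ is an ideal.

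Let $\mathcal T_\varphi$ be the family of multilinear forms generated, under permutations and tensor products, by the $\varphi(a_1\cdots a_m)$, $m\ge1$. Its restriction to any finite-dimensional graded subspace is a system.

**2.5. Proposition.** *If $\mathfrak g$ is solvable and $e_-(\mathcal T_\varphi)<\rho$, then $\varphi$ is small.*

*Proof.* Restrict to a finite-dimensional subspace $E$, and let $W\subset E^*$ be the support of $\omega$. Include among the letters a basis of $W$, and also $\varphi$ if $\varphi\notin W$. Lemmas 2.2 and 2.3 give $e_-(\mathcal T_\varphi)\ge\dim(W+K\varphi)$. Hence the rank is at most 3.

Suppose that $\mathfrak n$ is not an ideal. Then $\beta(a,b)=\varphi([[n,a],b])$ is non-zero for some homogeneous $n\in\mathfrak n$. By the Jacobi identity $\beta$ is supersymmetric, so it factors through $\mathfrak g/\mathfrak z$. This space is therefore neither zero nor an odd line. If it is purely odd, then $\varphi(\mathfrak z)\neq0$.

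*Rank 2.* Here $\mathfrak g/\mathfrak z$ is an even plane, and $\omega=\varphi\wedge\alpha$ for some form $\alpha$. Let $\mathfrak g^{(i)}$ be the last derived algebra not killed by $\varphi$. Choose an even $e\in\mathfrak g^{(i)}$ with $\varphi(e)=1$, and normalize $\alpha(e)=0$. Then $\alpha(b)=\varphi([e,b])$, so $\alpha$ kills $\mathfrak g^{(i)}$. Therefore
$$\alpha([a,b])=\omega([e,a],b)+\omega(a,[e,b])=\alpha(a)\alpha(b)-\alpha(a)\alpha(b)=0.$$
Thus $\mathfrak n=\ker\varphi\cap\ker\alpha$ is an ideal, a contradiction.

*Rank 3.* There are two possibilities.

* The dimension of $\mathfrak g/\mathfrak z$ is $(2|0)$ or $(0|2)$. Take a hyperbolic pair $p,q\in\ker\varphi$ and an even $u\in\mathfrak z$ with $\varphi(u)=1$.
* The dimension is $(2|1)$. Take an even hyperbolic pair $p,q$ and an odd $u\notin\mathfrak z$.

Restrict to the span of $n,p,q,u$. Give the dual letters the same names, ordered by $n>p>q>u$. The form $\omega$ shows that $p+q\in\Omega$. Also $u\in\Omega$: in the first case use $\varphi$, and in the second use the exterior powers of $\omega$, whose leading contents are $p+q+(2m-2)u$.

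Finally, the trilinear form $\varphi(a_1a_2a_3)$ has leading content $n+a+b$, where $\beta(a,b)\neq0$. Since $\beta(u,u)=0$, up to exchanging $p$ and $q$ there are three cases. We list coordinates in the order $p,u,q,n$.

* If $a+b=p+q$, then $(1,1,1,1)\in\Omega$, and $\exp H=4$.
* If $a+b=p+u$, then $(2,1,1,1)\in\Omega$, and $\exp H=5\cdot2^{-2/5}>\rho$.
* If $a+b=2p$, let $t$ realize the minimum defining $\rho$. Then $t^{-1}=t+2t^2$, so $(t^{-1},1,t,t^2)\in\Omega$, and $\exp H=\rho$.

Each case contradicts Lemma 2.2. ∎

**2.6. The three kinds of small forms.** Let $\varphi$ be small and $\mathfrak h=\mathfrak g/\mathfrak n$ solvable. One of the following holds, and we call its number the *kind* of $\varphi$.

1. The derived algebra $\mathfrak h'$ is even, of dimension at most 1.
2. The algebra $\mathfrak h$ is even, of dimension 3, and $\mathfrak h'$ is an abelian plane.
3. The algebra $\mathfrak h$ has a basis $y,x,e$, with only $x$ odd, such that $[x,y]=x$, $[e,y]=2e$, $[x,x]=e$ and $[e,x]=0$.

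This is clear when $\mathfrak h$ is even. Otherwise $\omega$ is non-degenerate on the odd part, which is thus spanned by elements $x$ with $[x,x]\neq0$. Each such $x$ commutes with $[x,x]$. If the even part is a line, this gives case 1. If $\dim\mathfrak h=(2|1)$, it gives case 1 or case 3, according as the even part centralizes $x$ or not.

**2.7. Proposition.** *Let $\varphi_1,\dots,\varphi_k$ be small forms on $\mathfrak g$. Put $D_i=(\mathfrak g/\mathfrak n_i)^*$, $D=\sum D_i$ and $d=\dim D$. The $\mathcal T_{\varphi_i}$ generate a system $\mathcal T$ on $D$, and $e_-(\mathcal T)\ge\min(d,\rho)$.*

*Proof.* The first assertion holds because the $\mathfrak n_i$ are ideals. Take any letters for $D$.

If $\dim D_i=3$, then $\operatorname{in}(D_i)\in\Omega$. In dimension $(3|0)$, use $\varphi_i\wedge\omega_i$. In dimension $(2|1)$, use Lemma 2.3. In dimension $(1|2)$, use $\varphi_i$ and Lemma 2.3.

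If $\dim D_i\le2$, then $D_i$ is spanned by lines whose leading letters belong to $\Omega$. One is spanned by $\varphi_i$. In dimension $(1|1)$, the other is the support of $\omega_i$. In dimension $(2|0)$, it is spanned by the character $\alpha$ of the action on $(\mathfrak g/\mathfrak n_i)'$, because all $\omega_i\otimes\alpha^{\otimes m}$ belong to $\mathcal T$.

If no $D_i$ has dimension 3, choose the letters on these lines. Lemma 2.2 gives $e_-(\mathcal T)\ge d$.

Otherwise, say $\dim D_1=3$, and take a basis of $D_1$ as the three smallest letters. This settles the case $d=3$. If $d>3$, one of our lines or three-dimensional spaces is not contained in $D_1$, and so has a new leading letter. Up to order and zero entries, $\Omega$ then contains one of
$$(1,1,1,1),\qquad(2,2,1,1),\qquad(2,1,1,1,1),\qquad(1,1,1,1,1,1).$$
In each case $\exp H\ge3\cdot2^{1/3}>\rho$. ∎

**2.8. The points of $P$.** A point of $P$ is a linear form $\varphi$ on the solvable superalgebra $L(E)\otimes K'$. The relations of $P$ are stable under substitution, so $\dim(\mathcal T_\varphi)_n\le c_n(P)$. By 1.3 and 2.5, *every point of $P$ is small.*

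## 3. Adjoining eigenvalues

**3.1. Good modules.** A *$k$-module* is a representation with compatible actions of $P^{\otimes k}$ and of the derivations of $F$. Substitution for a variable of a multilinear element is the action of a derivation, so submodules are closed under taking values.

A $k$-module is *good* if all its subquotients are tame. This property passes to subquotients and extensions. Put
$$\mathfrak r_1=[F'',F'],\qquad \mathfrak r_{i+1}=[\mathfrak r_i,\mathfrak r_i],\qquad G_i=F/(\mathfrak t+\mathfrak r_i),\qquad P_i=P/\langle\mathfrak r_i\rangle P.$$
We shall prove that all $P_i^{\otimes k}\otimes G_i^{\otimes t}$ are good. This section treats $i=1$.

**3.2. Four quotients of $P$.** Write $K[\lambda_1,\dots,\lambda_r]$ for $S(V)^{\otimes r}$, with generators $\lambda_j(c)$, $c\in V=F/F'$. Let $M=F'/F''$. It is a finitely generated $K[\lambda]$-module, with $\lambda(c)$ acting as the bracket with $c$.

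For $h=1,2,3$ we define an algebra $\Lambda_h$, a finitely generated $\Lambda_h$-module $C_h$, an expression $w$, and a polynomial $\chi_c(\tau)$:

| $h$ | $\Lambda_h$ | $C_h$ | $w$ | $\chi_c(\tau)$ |
|---|---|---|---|---|
| 1 | $K[\lambda]$ | $M$ | $\langle m\rangle$ | $\tau-\lambda(c)$ |
| 2 | $K[\lambda_1,\lambda_2]^{S_2}$ | $M\otimes M\otimes V$ | $\langle mv\rangle\langle m'\rangle-\langle m\rangle\langle m'v\rangle$ | $(\tau-\lambda_1(c))(\tau-\lambda_2(c))$ |
| 3 | $K[\lambda]$ | $M\otimes_{K[\lambda]}M$ | $\langle[m,m']\rangle$ | $(\tau-\lambda(c))(\tau-2\lambda(c))$ |

In the second row, $\lambda_j$ acts on the $j$-th copy of $M$.

For $a\in F'$ and $c\in F$, define $a\chi_c\in F\otimes\Lambda_h$ by letting $\tau$ act as the bracket with $c$. The $\Lambda_h$-span $\mathfrak k_h$ of these elements is stable under derivations. Inner derivations act trivially on $\Lambda_h$, so $\mathfrak k_h$ is a Lie ideal.

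Let $A_0=P/\langle F'\rangle P$. For $h\ge1$, let $A_h=P/\mathfrak q_h$ be defined by the following relations.

(a) For $h\le2$: $\langle F''\rangle=0$. For $h=3$: $\langle\mathfrak r_1\rangle=0$ and $\langle[mc,m']\rangle=\langle[m,m'c]\rangle$ for $m,m'\in F'$. These relations make $w$ a well-defined map on $C_h$.

(b) $w(\gamma p)w(\gamma')=w(\gamma)w(\gamma'p)$ for $\gamma,\gamma'\in C_h$ and $p\in\Lambda_h$.

(c) $\sum_j\langle f_j\rangle w(\gamma p_j)=0$ for $\gamma\in C_h$ and $\sum_j f_j\otimes p_j\in\mathfrak k_h$.

It suffices to impose (b) for generators of $\Lambda_h$, and (c) for the elements $a\chi_c$. Hence $\mathfrak q_h$ is generated by the values of finitely many multilinear elements. We denote by $\mathfrak c_h$ the ideal of $A_h$ generated by $w(C_h)$.

**3.3. Lemma.** *The module $P_i$ has a finite filtration whose layers are quotients of modules $A_h\otimes G_i^{\otimes t}$. For $h\ge1$, the module $A_h/\mathfrak c_h$ has one whose layers are quotients of modules $A_l\otimes G_1^{\otimes t}$ with $l<h$.*

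*Proof.* We first check that a point of kind $h$ kills $\mathfrak q_h$. Relations (a) are read off from 2.6. For the others, compute in the Grassmann envelope of $\mathfrak h$. The action of $c$ on $\mathfrak h'$ is triangular. Specialize the $\lambda$'s so that the roots of $\chi_c$ are its diagonal entries. Then $\mathfrak k_h$ vanishes. Moreover $w(\gamma p)=p\,w(\gamma)$; for $h=2$ this holds because $w$ is alternating on the plane $\mathfrak h'$. Relations (b) and (c) follow.

A point of $A_3/\mathfrak c_3$ or of $A_2/\mathfrak c_2$ kills $\mathfrak h''$, so it is not of kind 3. At a point of $A_2/\mathfrak c_2$, the space $\mathfrak h'\cap\ker\varphi$ is an ideal killed by $\varphi$, hence is zero. Such a point is of kind 1. Finally, $A_1/\mathfrak c_1$ is a quotient of $A_0$.

Now let $A$ be a quotient of the module $P_i$ all of whose points have kind at most $l$. A product of multilinear generators of $\mathfrak q_1,\dots,\mathfrak q_l$, in disjoint variables, vanishes at all points of $A$. By 1.1 and 1.4, the subrepresentation it generates is nilpotent. Taking values, $\mathfrak q_1\cdots\mathfrak q_l$ is nilpotent in $A$.

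Filter $A$ by successive products of these ideals. In a layer $\mathfrak b/\mathfrak b\mathfrak q_h$, the ideal $\mathfrak b$ is generated by the values of finitely many multilinear elements. So the layer is a quotient of a finite sum of modules $A_h\otimes G_i^{\otimes t}$. ∎

**3.4. A noetherian cover.** Fix a $k$-module
$$X=A_{h_1}\otimes\cdots\otimes A_{h_k}\otimes V^{\otimes s}\otimes M^{\otimes t}.$$
For $h\geq1$, let $B_h$ be the quotient of $A_h\otimes\Lambda_h$ by the ideal generated by the image of $\mathfrak k_h$ and by the elements $w(\gamma p)-w(\gamma)p$.

The algebra $B_h$ is finitely generated. Indeed, $\mathfrak k_h$ shortens brackets of length greater than 3 modulo $F''$, and $\langle F''\rangle$ lies in the finitely generated $\Lambda_h$-module $w(C_h)$. By 1.4, $B_h$ is bounded. Relations (b) and (c) give a surjection
$$C_h\otimes_{\Lambda_h}B_h\longrightarrow\mathfrak c_h,\qquad\gamma\otimes fp\longmapsto f\,w(\gamma p).$$

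For $h=0$, put $\Lambda_0=C_0=K$, $\chi_c=1$ and $B_0=\mathfrak c_0=A_0$. Let $\Lambda=\bigotimes\Lambda_{h_i}$ and $\mathfrak c=\bigotimes\mathfrak c_{h_i}$. We obtain a surjection of $k$-modules
$$\widehat X=\bigotimes_i\bigl(C_{h_i}\otimes_{\Lambda_{h_i}}B_{h_i}\bigr)\otimes V^{\otimes s}\otimes M^{\otimes t}\longrightarrow\mathfrak cX .$$

Let $\xi_j(c)$ be the bracket with $c$ on the $j$-th factor of $M^{\otimes t}$. For $c\in V$ and $1\le m\le t$, set
$$\Pi_m(\tau)=\tau^m\prod_i\chi^{(i)}_c(\tau),\qquad \pi_m(c)=\sum_j\Pi_m(\xi_j(c)),$$
where $\chi^{(i)}_c$ belongs to the $i$-th factor. Let $\Gamma$ be the subalgebra generated by $\Lambda$ and the $\pi_m(c)$ in the algebra $K[\lambda,\xi]$ on all the $\lambda$'s and $\xi$'s.

The algebra $K[\lambda,\xi]$ is a finite $\Gamma$-module. Indeed, $t$ consecutive power sums in $t$ variables have no common zero except the origin. So every $\lambda(c)$ and $\xi(c)$ is integral over $\Gamma$, which suffices by boundedness.

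Let $B\subset\bigotimes B_{h_i}\otimes K[\xi]$ be generated by the $B_{h_i}$ and the image of $\Gamma$. It is bounded and finitely generated, and $\widehat X$ is a finitely generated $B$-module.

**3.5. Lemma.** *For every $k$-submodule $I$ of $\widehat X$ and all large $r$, the intersection $I\cap\mathfrak c^r\widehat X$ is a $B$-module.*

*Proof.* For $c\in V$ and $l\ge1$, let $\delta_l$ be the derivation sending each $x\in V$ to $xc^l$. It commutes with $\Lambda$ and acts by zero on $F/F'$ and on $A_0$. By the Jacobi identity, it acts on $M$ by $m\mapsto mc^l$.

Write $\Pi_m=\sum a_l\tau^l$, with $a_l\in\Lambda$, and consider the operator $\sum a_l\delta_l$ on $\widehat X$. Its contribution on $B_{h_i}$ is zero, since it sends $V$, hence $F$, into the ideal $\mathfrak k_{h_i}\Lambda$. Its contribution on $C_{h_i}$ is zero, since the corresponding $\lambda(c)$ are roots of $\Pi_m$. It therefore acts as $\pi_m(c)$.

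It follows that $BI=\Lambda I$. The image of $\mathfrak c$ in $B$ is stable under multiplication by $\Lambda$, so $\mathfrak cBI\subset I$. By the Artin–Rees lemma, $BI\cap\mathfrak c^r\widehat X\subset\mathfrak cBI\subset I$ for large $r$. ∎

**3.6. Lemma.** *Let $Q$ be a subquotient of $\widehat X$ for the actions of both $B$ and the derivations. Then $Q$ is tame.*

*Proof.* Assume $Q\neq0$, and let $\bar B=B/\operatorname{Ann}Q$. By 1.2 it suffices to show that $\bar B$ is tame.

A point of $\bar B$ gives $k$ points of $P$, which are small by 2.8. It also gives a point of $\Gamma$, which extends to the finite extension $K[\lambda,\xi]$. This yields forms $\lambda,\xi$ on $F(E)\otimes K'$ which kill the derived algebra, and so are small too. Let $D$ and $\mathcal T$ be attached to all these forms by 2.7. Let $d$ be the greatest value of $\dim D$, over all points and extensions.

The annihilator of $Q$ is stable under derivations, hence under substitutions. So evaluation maps the multilinear parts of $\bar B$ into $\mathcal T$. Since $K[\lambda,\xi]$ is finite over $\Gamma$, the system $\mathcal T$ is spanned by products of these images with monomials of bounded degree in $\lambda,\xi$. Proposition 2.7 gives $e_-(\bar B)\ge\min(d,\rho)$.

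Conversely, let $\mathfrak b\subset\bar B$ be the sum of the isotypic components which vanish on every superspace of dimension at most $d$. It is an ideal. It vanishes at all points, because $\mathcal T_n\subset D^{\otimes n}$. So it is nilpotent and finitely generated, and $\bar B\preceq\bar B/\mathfrak b$.

In degree $n$, the $S_n$-constituents of $\bar B/\mathfrak b$ have dimension at most $d^n$. Their number is at most the dimension of the degree $n$ part of $\bar B(E)$, for a fixed large $E$, and this is polynomially bounded. Thus $e_+(\bar B)\le d$. ∎

**3.7. Proposition.** *The modules $P_1^{\otimes k}\otimes G_1^{\otimes t}$ are good.*

*Proof.* The algebra $G_1$ is filtered by quotients of $V$, $M$ and $M\otimes M$. By 3.3 it suffices to treat the modules $X$ of 3.4. We argue by induction on $\sum h_i$, for all $s$ and $t$.

Let $I_1\subset I_2\subset X$ be submodules. Apply 3.5 to their inverse images in $\widehat X$. For large $r$, Lemma 3.6 shows that
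$$(I_2\cap\mathfrak c^{r+1}X)/(I_1\cap\mathfrak c^{r+1}X)$$
is tame. The quotient of $I_2/I_1$ by this submodule is a subquotient of $X/\mathfrak c^{r+1}X$, which is zero if all $h_i$ vanish.

Otherwise, filter $X/\mathfrak c^{r+1}X$ by successive products of the $\mathfrak c_{h_i}$ with $h_i\geq1$. The layers are quotients of modules $(X/\mathfrak c_{h_i}X)\otimes G_1^{\otimes u}$. These are good by 3.3 and the induction hypothesis. ∎

## 4. Relation modules and the main theorem

**4.1. Fox derivatives.** Write $f\in F$ as $\sum_x x\,\partial_xf$ in $T$, where $x$ runs over a basis of $V$. The derivation sending $x$ to $m$ and the other basis vectors to zero is $f\mapsto m\,\partial_xf$, as one checks by induction on brackets.

For any ideal $\mathfrak s$ of $F$, put $G=F/\mathfrak s$. The map $\partial f=\sum_x x\otimes\partial_xf$ gives the Magnus–Shmel'kin exact sequence of right $U(G)$-modules [Sh]:
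$$0\to\mathfrak s/[\mathfrak s,\mathfrak s]\xrightarrow{\ \partial\ }V\otimes U(G)\to U(G)\to K\to0 .$$
For a left $G$-module $Q$, the kernel of $\mathfrak s/[\mathfrak s,\mathfrak s]\otimes_{U(G)}Q\to V\otimes Q$ is therefore $H_2(G,Q)$. This identification is natural. In particular it commutes with derivations acting compatibly on $\mathfrak s$ and $Q$, when $V\otimes Q$ is viewed as $T_+\otimes_TQ$, with $T_+$ the augmentation ideal.

**4.2. Proposition.** *The modules $P_i^{\otimes k}\otimes G_i^{\otimes t}$ are good for all $i$, $k$ and $t$.*

*Proof.* The case $i=1$ is 3.7. Assume the result for $i$. Put $G=G_i$, and let $N$ be the kernel of $G_{i+1}\to G$. By 3.3 it suffices to prove that
$$Y=N^{\otimes j}\otimes P_i^{\otimes k}\otimes G^{\otimes t}$$
is good. We use induction on $j$, for all $k$ and $t$. The case $j=0$ is our assumption.

Let $R$ be the quotient of $U(G)$ acting faithfully on $N$. Then $\operatorname{gr}R$ is a quotient of $P_i$. Since derivations preserve $\mathfrak t+\mathfrak r_{i+1}$, the Fox derivatives induce right $R$-linear maps $\partial_x:N\to R$.

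Let $Y'$ be the sum of $j$ copies of $N^{\otimes(j-1)}\otimes P_i^{\otimes k}\otimes G^{\otimes t}$. Identify $N\otimes Y'$ with $Y^{\oplus j}$, by putting the first factor in position $s$ in the $s$-th copy. Let $\Delta:Y\to N\otimes Y'$ be the diagonal and $\sigma$ the sum, so that $\sigma\Delta=j$.

A derivation $x\mapsto m$, with $m\in\mathfrak r_i$, acts by zero on $P_i$ and on $G$. Hence its action on $Y$ is
$$f\longmapsto\sigma(m\,\partial_x\Delta f).\tag{1}$$
For a submodule $I\subset Y$, define
$$I^\sharp=\{q\in R\otimes Y' : \sigma(mq)\in I\text{ for all }m\in N\}.$$
It is a $k$-submodule and a left $R$-submodule. By (1), it contains every $\partial_x\Delta I$.

Let $I_1\subset I_2$ be submodules of $Y$, and put $N_1=I_2^\sharp/I_1^\sharp$. For the filtration of $R$, the associated graded of $N_1$ is a subquotient of the $(k+1)$-module $P_i\otimes Y'$. So $N_1$ is tame by induction.

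Moreover $N_1\preceq I_2/I_1$. Indeed, $\mathfrak r_i$ is spanned by the values of one multilinear element $m_0$. If $m_0$ is written in new variables, the map $q\mapsto\sigma(m_0q)$ is injective on each multilinear part of $N_1$.

Put $Q=(R\otimes Y')/I_1^\sharp$, and let $H$ be the kernel of $\partial:N\otimes_RQ\to V\otimes Q$. By 4.1, applied to $\mathfrak s=\mathfrak t+\mathfrak r_i$, it is a quotient of $H_2(G,Q)$.

The map $\bar\Delta:Y\to N\otimes_RQ$ induced by $\Delta$ has its kernel in $I_1$, because $\sigma(NI_1^\sharp)\subset I_1$. Let $I_3=I_2\cap\bar\Delta^{-1}(H)$, which contains $I_1$. Then $I_2/I_3$ embeds in $V\otimes N_1$, and $N_2=I_3/I_1$ is a subquotient of $H_2(G,Q)$. By $(*)$, it remains to prove that $N_2$ is tame.

Write $N_2=Z_2/Z_1$, where $Z_1\subset Z_2$ are $k$-submodules of $\Lambda^2G\otimes Q$ lying between the boundaries and the cycles of the Chevalley–Eilenberg complex. Filter this complex by the sum of the exterior degree and the filtration degree of $R$. The associated graded is the Koszul complex of the $S(G)$-module $\operatorname{gr}Q$.

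Thus $\operatorname{gr}Z_1$ and $\operatorname{gr}Z_2$ lie between Koszul boundaries and Koszul cycles. Multiplication by $G$ sends Koszul cycles to Koszul boundaries, so both are $S(G)$-submodules. Consequently $\operatorname{gr}N_2$ is a subquotient of the $(k+1)$-module $P_i\otimes G^{\otimes2}\otimes Y'$, and is tame by induction. ∎

**4.3. Theorem.** *Let $c_n$ be the codimensions of a solvable variety of Lie algebras over a field of characteristic zero. If $\liminf c_n^{1/n}<\rho$, then $\lim c_n^{1/n}$ exists and is $0$, $1$, $2$ or $3$.*

*Proof.* For large $i$ one has $L=G_i$, so $L$ is tame by 4.2. By 1.3, $e_-(L)=\liminf c_n^{1/n}<\rho$. Hence $e_-(L)=e_+(L)$ is an integer. ∎

**4.4. The bound is attained.** The value $3.61\ldots$ is already known as an exponent [V-Z-M]. For completeness, here is a short example with exponent exactly $\rho$.

Let $\mathfrak f$ be the Lie algebra with basis $p,u,q,v$, whose non-zero brackets are $[v,p]=q$ and $[q,p]=u$. Consider the solvable algebra $\mathfrak f\ltimes U(\mathfrak f)$, where the regular module $U(\mathfrak f)$ is an abelian ideal.

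Let $a_n$ be the dimension of the space of multilinear maps $\mathfrak f^n\to U(\mathfrak f)$ defined by associative polynomials. A non-zero bracket of length at least 4 has exactly one argument in $U(\mathfrak f)$. Hence $a_n\le c_{n+1}\le(n+1)a_n$ for $n\ge3$.

Symmetrization replaces $U(\mathfrak f)$ by $S(\mathfrak f)$. The forms not vanishing on $u$ make up one dense orbit of $\operatorname{Aut}\mathfrak f$. So $a_n=\dim(\mathcal T_\varphi)_n$, where $\varphi$ is the coordinate on $u$.

This form is not small, so Proposition 2.5 and the inequality $a_{n+1}\le(n+1)a_n$ give $\liminf a_n^{1/n}\ge\rho$. On the other hand, give $p,u,q,v$ the weights $-1,0,1,2$. The tensors of $\mathcal T_\varphi$ are supported on words of weight zero, so $a_n\le(t^{-1}+1+t+t^2)^n$ for all $t>0$. The exponent is therefore $\rho$.
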